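\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title[Varieties of powers in any number of variables]{Contact Loci, Nicklasson's Conjecture, and Varieties of Powers in Any Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N07, 13D40, 14C20}
\keywords{Waring problem, powers of forms, generic $k$-rank, secant varieties, identifiability, contact loci, Hilbert functions}

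\begin{document}

\begin{abstract}
Let $V^k_{n,d}$ be the variety of $k$th powers of forms of degree $d$ in $n+1$ variables. For every $n\ge2$, we prove that $V^k_{n,d}$ is completely nondefective for all but finitely many pairs $(k,d)$ with $k\ge3$. Hence the generic $k$-rank conjecture suggested by Ottaviani has at most finitely many exceptions with $k\ge3$ in each number of variables. Once $d$ exceeds a bound depending only on $n$, we also prove generic identifiability for every $k\ge3$ and every subgeneric rank. For exponents $m$ that are large in terms of $n$ alone, the same method proves Nicklasson's conjecture through degree $(m+1)d$, and in all degrees when there are at least $(m+1)^n$ generators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over $\CC$; the Lefschetz principle carries the results to any algebraically closed field of characteristic zero. Fix $n\ge2$, and put
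$$
S=\CC[x_0,\ldots,x_n],\quad r_t=\dim S_t=\binom{t+n}{n},\quad
V^k_{n,d}=\{[G^k]:0\ne G\in S_d\}\subseteq\PP(S_{kd}).
$$
This paper is about the rank of the multiplication map
\begin{equation}\label{eq:map}
S_t^s\longrightarrow S_{md+t},\quad (H_i)_i\longmapsto\sum_iH_iG_i^m,
\end{equation}
for general $G_1,\ldots,G_s\in S_d$. When $t=d$ and $m=k-1$, its image is the affine tangent space to the secant variety $\sigma_s(V^k_{n,d})$ at a general point. If it has maximal rank for every $s$, then $V^k_{n,d}$ is called \emph{completely nondefective}.

\medskip
\noindent\textbf{Varieties of powers and the generic $k$-rank.}
Let $\rk^\circ_k(n+1,kd)$ be the least number of $k$th powers needed to write a general element of $S_{kd}$. The conjecture of Lundqvist--Oneto--Reznick--Shapiro \cite[Conjecture~1.2]{LORS}, suggested by Ottaviani, predicts the value $\lceil r_{kd}/r_d\rceil$ for $k\ge3$. It holds for binary forms \cite{LORS}. The main theorem of Dinh--H\`a \cite{DH} on varieties of powers asserts complete nondefectivity for ternary forms. Our main result applies in every number of variables and also gives uniqueness of decompositions.

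\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Let $n\ge2$.}
\begin{enumerate}
\item \emph{For all but finitely many pairs $(k,d)$ with $k\ge3$ and $d\ge2$, the variety $V^k_{n,d}$ is completely nondefective, and so $\rk^\circ_k(n+1,kd)=\lceil r_{kd}/r_d\rceil$.}
\item \emph{There is $d_0(n)$ such that, if $d\ge d_0(n)$, $k\ge3$ and $sr_d<r_{kd}$, then a general sum of $s$ $k$th powers of forms of degree $d$ determines its summands up to order.}
\end{enumerate}

\medskip
Fr\"oberg--Ottaviani--Shapiro \cite[Theorem~4]{FOS} proved that $\sigma_{k^n}(V^k_{n,d})$ fills its ambient space, and Brosch--Shapiro \cite{BS} recently showed that $k^n$ powers suffice for every form. This determines the generic rank when $r_{kd}>(k^n-1)r_d$, which for fixed $n$ requires $d$ to be at least of order $k^n$. The results of Nenashev \cite{Nenashev} and Blomenhofer--Casarotti \cite{BC} give the expected dimension when $s$ is at distance at least $r_d$ from $r_{kd}/r_d$. For fixed $d$ and large $k$, nondefectivity follows from the asymptotic theorem of Alexander--Hirschowitz \cite{AH}. The difficulty in (1) is therefore to reach the critical values of $s$ when $k$ and $d$ grow together.

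Part (2) includes the largest subgeneric rank. The criterion of Massarenti--Mella \cite{MM}, which deduces identifiability from nondefectivity, needs $s+1$ independent tangent spaces and does not reach this rank. Thus (2) adds to \cite{DH} even for ternary forms.

Casarotti--Postinghel \cite[Theorem~1.1]{CP} state that $V^k_{n,d}$ is not $s$-defective for $s\le r_d^{-1}\binom{r_d+k-4}{k-3}$. With \cite{FOS}, this would imply the part of (1) in which $k\ge5$, and \cite{DH} uses it for $k\ge5$, $d\ge9$. We do not use it, because we cannot obtain it from the argument in the arXiv version of \cite{CP}. That argument imposes double points on the degree-$k$ hypersurfaces of $\PP(S_d)$ containing the Veronese variety. The hyperplane sections of $V^k_{n,d}$, however, are the hypersurfaces $\lambda(G^k)=0$ with $0\ne\lambda\in S_{kd}^*$. None of these contains the Veronese variety, since powers of linear forms span $S_{kd}$. Our proofs are independent of both \cite{CP} and \cite{DH}.

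\medskip
\noindent\textbf{Powers of general forms and Nicklasson's conjecture.}
Nicklasson \cite{Nicklasson} conjectured that, for $d\ge2$, the ideal $(G_1^m,\ldots,G_s^m)$ has the Hilbert series of an ideal generated by $s$ general forms of degree $md$. Theorem \ref{thm:maxrank} gives a constant $C(n)$ such that \eqref{eq:map} has maximal rank for every $s$ whenever
$$
t\le d\quad\text{and}\quad md\ge C(n)\,t.
$$
In Corollary \ref{cor:Nicklasson} we deduce the conjecture for all $d$ when $m\ge C(n)$ and $s\ge(m+1)^n$.

\medskip
\noindent\textbf{The method.}
As in the work of Chiantini--Ciliberto \cite{CC}, a secant defect produces positive-dimensional contact loci whose joint linear span $\Pi$ is small. In Section \ref{sec:contact} we show that these loci have large osculating spaces, by restricting to the hypersurfaces $G_i=0$. We then have to show that the osculating spaces at different points do not overlap too much. They depend on all the $G_i$ at once, so we treat them as arbitrary subspaces of known dimension.

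Section \ref{sec:cubes} does this with a toric degeneration in the spirit of Draisma \cite{Draisma} and Dumnicki \cite{Dumnicki}, which divides the monomials into lattice cubes. The limit subspaces do not depend on where the grid of cubes is placed. We may therefore average over its position and count zeros of a determinant with multiplicity, much as in the subspace designs of Guruswami--Kopparty \cite{GK}. This settles all large $k$ in Section \ref{sec:large}, uniformly in $d$. Section \ref{sec:fixed} treats each remaining exponent in large degree.

\medskip
\noindent\textbf{What remains open.}
We do not prove the full generic $k$-rank conjecture. For each $n$ a finite set of pairs with $k\ge3$ is left undecided, and our bounds are far too large for a computer check of that set.

\section{Contact loci and their osculating spaces}\label{sec:contact}

Fix integers $a\ge0$, $k\ge3$ and $d\ge1$, and set
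$$
D=a+kd,\quad \mu=r_D/r_d.
$$
For $L_1,\ldots,L_s\in S_1$ and $G_1,\ldots,G_s\in S_d$, put
\begin{equation}\label{eq:W}
W=\sum_{i=1}^sL_i^aG_i^{k-1}S_d\subseteq S_D.
\end{equation}
Varieties of powers correspond to $a=0$. The factors $L_i^a$ will let us treat \eqref{eq:map} with $t<d$.

\subsection{The span of the contact loci}

Let $\mathcal O\subseteq(S_1\times S_d)^s$ be the open set where $\dim W$ is largest, and suppose that $W\ne S_D$ there. Let $\mathcal I\to\mathcal O$ be the vector bundle with fiber $W^\perp\subseteq S_D^*$. At a point $(L,G,\lambda)\in\mathcal I$, define
$$
U_i=\{h\in S_d:\lambda(L_i^aG_i^{k-2}hS_d)=0\}.
$$
This space contains $G_i$. Since $\mathcal I$ is irreducible and invariant under permutations of the indices, all the $U_i$ have the same dimension $u$ at a general point.

\begin{lemma}\label{lem:contact}
Let $L$ be general, and let $(G,\lambda)$ be general in the part of $\mathcal I$ over $L$.
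\begin{enumerate}
\item There are a proper subspace $\Pi\subsetneq S_D$ with $\dim\Pi\le\mu u$, and smooth germs $\Gamma_i\subseteq S_d$ at $G_i$ with tangent spaces $U_i$, such that $L_i^aF^k\in\Pi$ for all $F\in\Gamma_i$.
\item If $u=1$, then the sum \eqref{eq:W} is direct.
\end{enumerate}
\end{lemma}

\begin{proof}
The part $\mathcal I_L$ of $\mathcal I$ over $L$ is smooth of dimension $sr_d+\codim W$. It is cut out as a scheme by the equations $\lambda(L_i^aG_i^{k-1}h)=0$, because these have constant rank in $\lambda$. Its tangent vectors are therefore the pairs $(\dot G,\dot\lambda)$ satisfying
\begin{equation}\label{eq:tangent}
\dot\lambda(L_i^aG_i^{k-1}h)+(k-1)\lambda(L_i^aG_i^{k-2}\dot G_ih)=0
\quad(h\in S_d,\ 1\le i\le s).
\end{equation}
Let $Z$ be the closure of the image of the projection $\pi:\mathcal I_L\to S_D^*$. By generic smoothness, $Z$ is smooth at $\lambda$ and $\pi:\mathcal I_L\to Z$ is smooth near our point. By \eqref{eq:tangent}, $\ker d\pi=\bigoplus_iU_i$. Hence $\dim Z=\codim W+s(r_d-u)$, and $\Pi=(T_\lambda Z)^\perp$ satisfies
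$$
\dim\Pi=\dim W-s(r_d-u)<r_D.
$$
If $s\le\mu$, this is at most $su\le\mu u$. If $s\ge\mu$, it is at most $\mu r_d-\mu(r_d-u)=\mu u$.

The fiber $\pi^{-1}(\lambda)$ is open in the product of the schemes
$$
\Gamma_i=\{F\in S_d:\lambda(L_i^aF^{k-1}S_d)=0\}.
$$
Thus $\Gamma_i$ is smooth at $G_i$, with tangent space $U_i$. Replace $G_i$ by a nearby point $F\in\Gamma_i$. The image of $d\pi$ is still $T_\lambda Z$, and \eqref{eq:tangent} with $h=F$ gives $\dot\lambda(L_i^aF^k)=0$. This proves (1).

For (2), suppose that $\sum_iL_i^aG_i^{k-1}h_i=0$. Every $\dot G$ extends to a tangent vector of $\mathcal I_L$. Taking $h=h_i$ in \eqref{eq:tangent} and summing over $i$, we obtain $\sum_i\lambda(L_i^aG_i^{k-2}\dot G_ih_i)=0$ for all $\dot G$. Hence $h_i\in U_i=\CC G_i$, and we have a linear relation among the forms $L_i^aG_i^k$. These are general members of an irreducible family spanning $S_D$, so they are independent unless they span $S_D$. They lie in $W\ne S_D$, so all $h_i$ vanish.
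\end{proof}

\subsection{A criterion for identifiability}

Let $a=0$. We say that $(G_1,\ldots,G_s)$ has \emph{trivial contact} if the sum \eqref{eq:W} is direct and
$$
\{h\in S_d:G_i^{k-2}hS_d\subseteq W\}=\CC G_i\quad(1\le i\le s).
$$
This condition is open, passes to subtuples, and implies $sr_d<r_{kd}$. The following is a form of the criterion of Chiantini--Ottaviani \cite{CO}.

\begin{lemma}\label{lem:ident}
If some $s$-tuple has trivial contact, then a general sum $\sum_{i=1}^sG_i^k$ determines its summands up to order.
\end{lemma}

\begin{proof}
The map $(G_i)_i\mapsto\sum_iG_i^k$ is generically finite onto the cone over $\sigma_s(V^k_{n,d})$. So every preimage of a general point has trivial contact, and the map is a local analytic isomorphism there. Suppose that $\sum G_i^k=\sum H_i^k$ with $(G_i)_i$ general. For $\tau$ near $(1,\ldots,1)$, write $\sum\tau_iG_i^k=\sum H_i(\tau)^k$ with $H_i(\tau)$ analytic and close to $H_i$. The tangent space to the cone is $W$ at all these points, so $\sum H_i(\tau)^{k-1}S_d=W$. Differentiating and using trivial contact shows that each line $\CC H_i(\tau)$ is constant. It follows that the $G_i^k$ and the $H_i^k$ have the same span. Since $s\le r_{kd}-r_d=\codim V^k_{n,d}$, the general position theorem shows that this span meets $V^k_{n,d}$ only at the points $[G_i^k]$. Linear independence now gives the assertion.
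\end{proof}

\subsection{Osculating spaces}

\begin{lemma}\label{lem:osc}
Let $d\ge2n$ and $1\le j\le k$, and let $G\in S_d$ define a smooth hypersurface $X$. Let $\Gamma\subseteq S_d$ be a smooth germ at $G$ whose tangent space $U$ contains $G$ and has dimension $u\ge2$. Put
$$
B=\{H\in S_{jd}:G^{k-j}H\in\langle F^k:F\in\Gamma\rangle\}.
$$
Then
\begin{equation}\label{eq:codimB}
\codim B\le j(2j)^n(r_d-u).
\end{equation}
Moreover, there is an integer $0\le\nu\le n-1$ such that
\begin{equation}\label{eq:dimB}
\dim B\ge\frac{u\,j^{\nu+1}}{(n+1)!},
\qquad\text{and}\qquad u\le3d^\nu\ \text{ if }\nu\le n-2.
\end{equation}
\end{lemma}

\begin{proof}
Let $U^l\subseteq S_{ld}$ be the span of the products of $l$ elements of $U$, and let $R_l$ be its image in $S/(G)$. For $h\in U$, choose an arc $G(z)=G+zh+\cdots$ in $\Gamma$. For $l\le j$, the coefficient of $z^l$ in $G(z)^k$ is congruent to $\binom klG^{k-l}h^l$ modulo $G^{k-l+1}$. The powers $h^l$ span $U^l$. Filtering $B$ by the subspaces $B\cap G^{j-l}S_{ld}$ therefore gives
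\begin{equation}\label{eq:filter}
\dim B\ge\sum_{l=0}^j\dim R_l,
\qquad
\codim B\le\sum_{l=1}^j\codim U^l.
\end{equation}

Fix a monomial order. Exactly $r_d-u$ monomials of degree $d$ are not leading monomials of $U$. Write a monomial $x^\alpha$ of degree $ld$ as a sorted word and distribute its letters cyclically among $l$ factors. Each factor $x^\beta$ has degree $d$ and satisfies $|\alpha_i-l\beta_i|<l$ for all $i$. A given $\beta$ thus arises from at most $(2l)^n$ exponents $\alpha$. If all the factors are leading monomials of $U$, then $x^\alpha$ is one of $U^l$. Hence $\codim U^l\le(2l)^n(r_d-u)$, and \eqref{eq:codimB} follows.

The ring $\bigoplus_lR_l$ is the coordinate ring of the closed image $Y\subseteq\PP^{u-2}$ of $X$ under the linear system $R_1$. This variety is irreducible and nondegenerate. Let $\nu=\dim Y$. If $\nu=0$, then $u=2$, and \eqref{eq:dimB} follows from \eqref{eq:filter}. Assume $\nu\ge1$, put $w=u-2-\nu$, and choose a general basis $z_0,\ldots,z_\nu,y_1,\ldots,y_w$ of $R_1$. A general fiber of $[z_0:\cdots:z_\nu]:Y\to\PP^\nu$ is a general linear section, so it spans a $\PP^w$. Hence $\deg Y\ge w+1$, and $z_0,y_1,\ldots,y_w$ are linearly independent over $\CC[z_0,\ldots,z_\nu]$. Since $w+1\ge u/(\nu+2)$, we get
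$$
\sum_{l=1}^j\dim R_l\ge(w+1)\sum_{l=1}^j\binom{l-1+\nu}{\nu}
=(w+1)\binom{j+\nu}{\nu+1}\ge\frac{u\,j^{\nu+1}}{(\nu+2)!}.
$$
This gives the first part of \eqref{eq:dimB}.

Finally, let $1\le\nu\le n-2$. We use the adjunction argument familiar from bounds on covering gonality \cite{BDELU}. A general linear section $X'\subset\PP^{\nu+2}$ of $X$ is smooth of dimension $\nu+1$ and dominates $Y$. Resolve this map to a morphism $f:\widetilde X\to Y$ with $\widetilde X$ smooth, and let $H$ be the pullback of the hyperplane class of $X'$. A component $C$ of a general fiber of $f$ is a smooth curve with trivial normal bundle, not contained in the exceptional locus. It maps birationally to a curve of degree $\delta=H\cdot C$. Adjunction and projection to a plane give
$$
(d-\nu-3)\delta\le K_{\widetilde X}\cdot C=2g(C)-2\le\delta(\delta-3),
$$
so $\delta\ge d-\nu\ge d/2$. The class $H'=f^*\mathcal O_Y(1)$ is nef and $dH-H'$ is effective. Therefore
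$$
\tfrac d2\deg Y\le H\cdot(H')^\nu\le d^\nu H^{\nu+1}=d^{\nu+1}.
$$
We conclude that $u\le\deg Y+\nu+1\le2d^\nu+\nu+1\le3d^\nu$.
\end{proof}

\section{Interpolation on lattice cubes}\label{sec:cubes}

Keep $a,k,d,D$ as above, fix $1\le j\le k$, and put
$$
e=jd,\quad \ell=4d,\quad Q=\{0,\ldots,\ell-1\}^n,\quad
\Delta=\{\alpha\in\ZZ_{\ge0}^n:|\alpha|\le D\}.
$$
Thus $|\Delta|=r_D$. Let $\cP_e$ be the space of polynomials of degree at most $e$ on $\CC^n$. For a subspace $P\subseteq\cP_e$ and a finite set $T\subset\CC^n$, let $\rk(P;T)$ be the rank of the evaluation map $P\to\CC^T$. For $c,y\in\ZZ^n$, set
$$
Q_c(y)=Q+\ell c-y.
$$
For each $y$, these cubes partition $\ZZ^n$.

\subsection{A degeneration with movable walls}

\begin{lemma}\label{lem:degen}
Let $\mathcal C\subset\ZZ^n$ be finite, and fix integers $N$ and $b_c$ for $c\in\mathcal C$. Suppose that, for a Zariski dense set of tuples $(L_c,G_c)_c\in(S_1\times S_d)^{\mathcal C}$, there are subspaces $B_c\subseteq S_e$ of dimensions $b_c$ with
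\begin{equation}\label{eq:small}
\dim\sum_{c}L_c^aG_c^{k-j}B_c\le N.
\end{equation}
Then there are subspaces $P_c\subseteq\cP_e$ of dimensions $b_c$ such that
$$
\sum_c\rk\bigl(P_c;Q_c(y)\cap\Delta\bigr)\le N
\quad\text{for every }y\in\ZZ^n.
$$
\end{lemma}

\begin{proof}
Condition \eqref{eq:small} is closed and Grassmannians are complete. So suitable $B_c$ exist for every tuple, over any algebraically closed extension of $\CC$. Take the field $\KK$ of Puiseux series in $z$, and let
$$
L_c=x_0+\sum_{i=1}^nz^{-c_i}x_i,\quad G_c=L_c^d.
$$
Then $L_c^aG_c^{k-j}=L_c^{D-e}$. Identify the form $\sum_{\alpha\in\Delta}F_\alpha x_0^{D-|\alpha|}x^\alpha$ with the function $\alpha\mapsto(D-|\alpha|)!\,\alpha!\,F_\alpha$ on $\Delta$. In falling factorial notation, $L_c^{D-e}x_0^{e-|\beta|}x^\beta$ becomes
$$
(D-e)!\;z^{-c\cdot(\alpha-\beta)}\,(D-|\alpha|)_{e-|\beta|}\prod_{i=1}^n(\alpha_i)_{\beta_i}.
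$$
Hence $L_c^{D-e}B_c$ consists of the functions $z^{-c\cdot\alpha}f(\alpha)$, where $f$ ranges over a $b_c$-dimensional subspace of $\cP_e\otimes\KK$. Choose a basis of this subspace over the valuation ring whose reduction at $z=0$ is linearly independent. Let $P_c$ be the span of that reduction.

Now fix $y$. For each $c$, select $\rk(P_c;Q_c(y)\cap\Delta)$ basis elements and equally many points of $Q_c(y)\cap\Delta$, so that the evaluation matrix is invertible at $z=0$. Form the square matrix $\bigl(z^{-c\cdot\alpha}f(\alpha)\bigr)$ whose rows are all the selected points and whose columns are all the selected pairs $(c,f)$. It suffices to show that this matrix is invertible.

Let $o_c=o_0+\ell c$ be the center of $Q_c(y)$, and put $\phi_c(\alpha)=\|\alpha-o_c\|^2/(2\ell)$. The difference $\phi_c(\alpha)-(-c\cdot\alpha)$ is a function of $\alpha$ plus a function of $c$. After rescaling rows and columns, the entries therefore become
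$$
z^{\phi_c(\alpha)-\min_{c'}\phi_{c'}(\alpha)}f(\alpha).
$$
The exponent is zero if $\alpha\in Q_c(y)$ and is positive otherwise. At $z=0$ we obtain a block diagonal matrix with invertible blocks.
\end{proof}

\subsection{Ranks on translates of a cube}

For a subspace $P\subseteq\cP_e$, let $g(P)=\max_{y\in\CC^n}\rk(P;Q+y)$.

\begin{lemma}\label{lem:generic}
For every $0\le\nu\le n-1$,
$$
g(P)\ge\min\left\{\ell^{\nu+1},\ \frac{\dim P}{2^nj^\nu}\right\}.
$$
\end{lemma}

\begin{proof}
The subspaces $P'$ with $\dim P'=\dim P$ and $g(P')\le g(P)$ form a closed subset of a Grassmannian, stable under translations. By Borel's fixed point theorem we may assume that $P$ is translation invariant, and hence closed under differentiation. Fix a monomial order and let $\Omega$ be the set of leading exponents of $P$. Then $|\Omega|=\dim P$, and $\Omega$ is closed under decreasing coordinates within $\ZZ_{\ge0}^n$. The initial ideal of the ideal of $Q$ is generated by the $\ell$th powers of the variables. Thus $\rk(P;Q)\ge|\Omega\cap Q|$.

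If some element of $\Omega$ has $\nu+1$ coordinates that are at least $\ell$, then $|\Omega\cap Q|\ge\ell^{\nu+1}$. Otherwise every element of $\Omega$ is $\omega+\ell q$, where $\omega\in\Omega\cap Q$ and $q\in\{0,\ldots,j-1\}^n$ has at most $\nu$ nonzero entries. There are at most $2^nj^\nu$ such $q$, so $|\Omega|\le2^nj^\nu|\Omega\cap Q|$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\mathbb E$ denote the average as $y$ runs over a translate of $\{0,\ldots,D-1\}^n$.
\begin{enumerate}
\item For every integer $0\le g\le g(P)$, one has $\mathbb E\max\{0,g-\rk(P;Q+y)\}\le(j/k)\,g$.
\item If $g(P)=\ell^n$, then $\mathbb E\bigl(\ell^n-\rk(P;Q+y)\bigr)\le(j/k)\codim P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, a nonzero polynomial of degree $\delta$ has average multiplicity at most $\delta/D$ on such a grid. Consider a matrix $M(y)$ of polynomials of degree at most $e$ with generic rank at least $g$. A nonzero $g\times g$ minor has degree at most $eg$ and multiplicity at least $g-\rk M(y)$ at $y$. Hence
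$$
\mathbb E\max\{0,g-\rk M(y)\}\le eg/D\le(j/k)\,g.
$$
For (1), apply this to the evaluation matrix of $P$ on $Q+y$.

For (2), let $I_y\subseteq\cP_e$ be the space of polynomials vanishing on $Q+y$. It has codimension $\ell^n$ for one $y$, hence for all $y$. So $\ell^n-\rk(P;Q+y)=\codim(P+I_y)$. This is the dimension of the cokernel of
$$
I_0\longrightarrow\cP_e/P,\quad f\longmapsto f(\,\cdot-y).
$$
The matrix of this map has entries of degree at most $e$ in $y$ and generic rank $\codim P$, so the same estimate applies.
\end{proof}

\section{Large exponents and Nicklasson's conjecture}\label{sec:large}

From now on we use the constants
$$
A=3(8n)^n,\quad j=2^n(n+1)!\,A,\quad K=(2j)^{n+2},
$$
which depend only on $n$.

\subsection{Triviality of the contact loci}

\begin{theorem}\label{thm:large}
Let $k\ge K$, $d\ge A$, $a\ge0$ and $s\ge1$. For general $L_i\in S_1$ and $G_i\in S_d$, the sum \eqref{eq:W} is direct or equals $S_D$. If $a=0$ and $sr_d<r_{kd}$, then a general $s$-tuple has trivial contact.
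\end{theorem}

\begin{proof}
For $s=\lceil\mu\rceil-1$ one has $W\ne S_D$, and both directness and trivial contact pass to subtuples. We may therefore assume $s\ge\lceil\mu\rceil-1$ and $W\ne S_D$. It is enough to prove $u=1$: directness then follows from Lemma \ref{lem:contact}(2), and $G_i^{k-2}hS_d\subseteq W$ implies $h\in U_i$ when $a=0$.

Suppose that $u\ge2$, and put $\rho=r_d-u$. By Lemma \ref{lem:contact}(1), the integer $N=\dim\Pi$ satisfies
\begin{equation}\label{eq:N}
N\le\mu u,\qquad r_D-N\ge\max\{1,\mu\rho\}.
\end{equation}

We first set up the grid. Let $M=\lceil D/(2d)\rceil$ and $\mathcal C=\{0,\ldots,M-1\}^n$. Since $D\ge6d$ and $d\ge2n$, we have $M<2D/(3d)\le D/(d+n)$. From $\mu=\prod_{i=1}^n(D+i)/(d+i)$ we obtain
$$
|\mathcal C|<\mu\le(D/d)^n.
$$
In particular $|\mathcal C|\le s$. Let $y\in\{0,\ldots,D-1\}^n$. As $\ell M\ge2D$, the cubes $Q_c(y)$ with $c\in\mathcal C$ cover $\Delta$. As $D\ge4n\ell$, the number of them lying in $[0,D/n]^n$, and hence in $\Delta$, is at least
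\begin{equation}\label{eq:inside}
\left(\frac D{n\ell}-2\right)^n\ge\left(\frac D{8nd}\right)^n\ge\frac{3\mu}A.
\end{equation}

Label $|\mathcal C|$ of the pairs $(L_i,G_i)$ by the elements of $\mathcal C$. Applying Lemma \ref{lem:osc} to their germs $\Gamma_c$ gives subspaces $B_c\subseteq S_e$ and integers $\nu_c$, with $L_c^aG_c^{k-j}B_c\subseteq\Pi$. The integers $\dim B_c$ and $\nu_c$ take finitely many values, so they are constant on some Zariski dense set of tuples. Lemma \ref{lem:degen} now gives subspaces $P_c\subseteq\cP_e$ with $\dim P_c=\dim B_c$ and
\begin{equation}\label{eq:ranks}
\sum_{c\in\mathcal C}\rk\bigl(P_c;Q_c(y)\cap\Delta\bigr)\le N\quad\text{for all }y.
\end{equation}
By Lemma \ref{lem:generic}, \eqref{eq:dimB} and the choice of $j$, we have $g(P_c)\ge\min\{\ell^{\nu_c+1},Au\}$. If $\nu_c\le n-2$, then \eqref{eq:dimB} also gives $\ell^{\nu_c+1}\ge du\ge Au$. Hence, for every $c$,
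$$
g(P_c)\ge\min\{\ell^n,Au\}.
$$

Suppose first that $Au\le\ell^n$. Keeping only the cubes counted in \eqref{eq:inside}, we get from \eqref{eq:ranks}
$$
N\ge3\mu u-\sum_{c\in\mathcal C}\max\{0,Au-\rk(P_c;Q_c(y))\}.
$$
Average over $y$ and use Lemma \ref{lem:average}(1). Since $k\ge Aj$, this gives
$$
N\ge3\mu u-\mu\,\frac jk\,Au\ge2\mu u,
$$
contrary to \eqref{eq:N}.

Suppose next that $Au>\ell^n$, so that $g(P_c)=\ell^n$ for all $c$. The cubes cover $\Delta$, and deleting points cannot increase the dimension of the cokernel of an evaluation map. So \eqref{eq:ranks} gives
$$
r_D-N\le\sum_{c\in\mathcal C}\bigl(\ell^n-\rk(P_c;Q_c(y))\bigr).
$$
Average over $y$ and use Lemma \ref{lem:average}(2) with \eqref{eq:codimB}. The result is
$$
r_D-N\le\mu\,\frac jk\,j(2j)^n\rho\le\frac{\mu\rho}4.
$$
This contradicts \eqref{eq:N}, both when $\rho=0$ and when $\rho>0$. Therefore $u=1$.
\end{proof}

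\subsection{Powers of general forms}

We recall two results on fat points. By Emsalem--Iarrobino \cite{EI}, the space $\sum_iL_i^{D-t}S_t$ is the annihilator of the degree-$D$ forms having multiplicity at least $t+1$ at the points dual to the $L_i$. By Alexander--Hirschowitz \cite{AH}, there is $D_0=D_0(n,A)$ such that any general union of fat points of multiplicities at most $A$ in $\PP^n$ imposes conditions of maximal rank in every degree $D\ge D_0$. Put
$$
C(n)=\max\{2K,D_0\}.
$$

\begin{theorem}\label{thm:maxrank}
Let $m,d,s\ge1$ and $0\le t\le d$, and assume $md\ge C(n)\,t$. Then \eqref{eq:map} has maximal rank for general $G_1,\ldots,G_s\in S_d$.
\end{theorem}

\begin{proof}
By semicontinuity, one tuple of maximal rank is enough. If $t<A$, take $G_i=L_i^d$ with $L_i$ general. For $t=0$ these give maximal rank because powers of linear forms span $S_{md}$. For $1\le t<A$ we have $md+t\ge D_0$, and the two results just recalled apply.

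If $t\ge A$, put $q=\lfloor d/t\rfloor\ge d/(2t)$. Take $G_i=L_i^{d-qt}F_i^q$ with $L_i\in S_1$ and $F_i\in S_t$ general. Then $G_i^m=L_i^aF_i^{k-1}$, where $a=m(d-qt)$ and $k=qm+1\ge K$. Apply Theorem \ref{thm:large} with $t$ in place of $d$.
\end{proof}

Write $[\,\cdot\,]_+$ for truncation of a power series before its first nonpositive coefficient.

\begin{corollary}\label{cor:Nicklasson}
Let $m\ge C(n)$ and $d,s\ge1$. For general $G_1,\ldots,G_s\in S_d$, the equality
$$
\Hilb_{S/(G_1^m,\ldots,G_s^m)}(z)=\left[\frac{(1-z^{md})^s}{(1-z)^{n+1}}\right]_+
$$
holds through degree $(m+1)d$. If $s\ge r_{(m+1)d}/r_d$, and in particular if $s\ge(m+1)^n$, it holds in all degrees and Nicklasson's conjecture is true for $(n,s,d,m)$.
\end{corollary}

\begin{proof}
For $0\le t\le d$, the untruncated series has coefficient $r_{md+t}-sr_t$ in degree $md+t$, because $t<md$. By Theorem \ref{thm:maxrank}, the Hilbert function there is the maximum of this number and zero. Once the Hilbert function vanishes it remains zero, and this happens by degree $(m+1)d$ if $sr_d\ge r_{(m+1)d}$. By semicontinuity, general forms of degree $md$ also give maps of maximal rank for $t\le d$, and so have the same Hilbert series. Finally, $r_{(m+1)d}\le(m+1)^nr_d$.
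\end{proof}

\section{Fixed exponents and complete nondefectivity}\label{sec:fixed}

\subsection{An ample divisor}

The next lemma is known; see K\"uchle \cite{Kuchle} for surfaces and Ballico \cite{Ballico} for $\PP^n$. We give a proof by residues for completeness.

\begin{lemma}\label{lem:ample}
For $k\ge3$ there are $k^n-1$ distinct points of $\PP^n$ such that $kH-\sum_iE_i$ is ample on their blow-up. Here $H$ is the hyperplane class and the $E_i$ are the exceptional divisors.
\end{lemma}

\begin{proof}
Let $f=(f_1,\ldots,f_n)\in S_k^n$ be general, and let $Z$ be its zero set, which consists of $k^n$ reduced points. By the uniform position theorem \cite[Chapter~III, \S1]{ACGH}, the monodromy group of $Z$ is the full symmetric group, and any $n+1$ points of $Z$ are independent. For $0\ne v\in\CC^n$, the scheme $C_v=\{f\wedge v=0\}$ is a smooth curve near each $p\in Z$, with tangent vector $df_p^{-1}(v)$. We claim that every irreducible curve $C\subseteq C_v$ contains all of $Z$.

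Let $\Lambda=H^0(\PP^n,\Omega^1(k))$. For $p\in Z$, define
$$
\phi_p:\CC^n\longrightarrow\Lambda^*,\quad\phi_p(v)(\omega)=\omega_p\bigl(df_p^{-1}(v)\bigr).
$$
This does not depend on the trivialization of $\mathcal O(k)$ at $p$. For any $2n$ points $p,q_1,\ldots,q_{2n-1}$ of $Z$, the corresponding maps are injective and have independent images. Indeed, for $1\le i\le n$ choose nonzero linear forms $l_i,l_i'$ vanishing on $\{q_1,\ldots,q_n\}\setminus\{q_i\}$, with $l_i(p)=0\ne l_i'(p)$. Let $l_i''$ define the hyperplane through $q_i,q_{n+1},\ldots,q_{2n-1}$. The $n$ sections
$$
(l_i'')^{k-2}(l_i'\,dl_i-l_i\,dl_i')\in\Lambda
$$
vanish at $q_1,\ldots,q_{2n-1}$ and span the fiber at $p$, as required.

On $C$ we have $f=gv$ for a linear combination $g$ of the $f_i$. The zeros of $g$ on $C$ are simple and form the nonempty set $Z'=C\cap Z$. The residue theorem for $\omega/g$ on the normalization of $C$ gives
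$$
\sum_{p\in Z'}\phi_p(v)=0.
$$
Hence $h=|Z'|>2n$. Suppose that $Z'\ne Z$. The component of $C_v$ through a point of $Z\setminus Z'$ misses $Z'$, so the same argument gives $k^n-h>2n$.

If the claim failed for a dense set of $f$, it would fail on a dense set with a fixed $h$. By monodromy, $\sum_{p\in Z'}\phi_p$ would then be noninjective for \emph{every} $h$-element subset $Z'\subset Z$. Choose distinct $p_1,\ldots,p_n,q_1,\ldots,q_n\in Z$ and a set $Z''$ of $h-n$ further points. Put $\psi_i=\phi_{p_i}-\phi_{q_i}$ and
$$
\Phi(\epsilon)=\sum_{p\in Z''}\phi_p+\sum_{i=1}^n(\phi_{q_i}+\epsilon_i\psi_i).
$$
The polynomial map $\bigwedge^n\Phi(\epsilon)$ has degree at most $n$ and vanishes on $\{0,1\}^n$. Its coefficient of $\epsilon_1\cdots\epsilon_n$ is therefore zero. For a basis $v_1,\ldots,v_n$ of $\CC^n$, this says that
$$
\sum_{\sigma\in\mathfrak S_n}\psi_{\sigma(1)}(v_1)\wedge\cdots\wedge\psi_{\sigma(n)}(v_n)=0.
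$$
But the $n^2$ vectors $\psi_i(v_l)$ are independent. This contradiction proves the claim.

Now blow up all points of $Z$ except one, say $p_0$. The sections $f_i$ of $kH-\sum E_i$ have $p_0$ as their only common zero, so this divisor is semiample by the Zariski--Fujita theorem \cite[Remark~2.1.32]{PAG}. A curve on which it has degree zero is not exceptional, misses $p_0$, and maps into some $C_v$. By the claim there is no such curve. Hence the divisor is ample.
\end{proof}

\begin{proposition}\label{prop:fixed}
For every $k\ge3$ there is $d(n,k)$ such that, for $d\ge d(n,k)$, a general $(k^n-1)$-tuple in $S_d$ has trivial contact.
\end{proposition}

\begin{proof}
Let $L_i$ be the linear forms dual to the points of Lemma \ref{lem:ample}. By Serre vanishing, $H^1\bigl(kdH-(d+2)\sum E_i\bigr)=0$ for all large $d$. So these points, taken with multiplicity $d+2$, impose independent conditions in degree $kd$. By \cite{EI}, the sum
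$$
\sum_iL_i^{(k-1)d-1}S_{d+1}
$$
is direct. Put $G_i=L_i^d$. Then $W=\sum_iL_i^{(k-1)d}S_d$ is direct as well. Let $h\in S_d\setminus\CC G_i$, and write $h=L_i^{d-p}h'$ with $1\le p\le d$ and $L_i\nmid h'$. Choose $h''\in S_{d+1-p}$ not divisible by $L_i$. The form
$$
G_i^{k-2}h\cdot L_i^{p-1}h''=L_i^{(k-1)d-1}h'h''
$$
lies in the $i$th summand above but not in $L_i^{(k-1)d}S_d$. It therefore lies outside $W$. This tuple has trivial contact, and so does a general one.
\end{proof}

\begin{remark}
The Seshadri constant of $\mathcal O_{\PP^n}(1)$ at $r\ge3^n$ very general points is $r^{-1/n}$, by a theorem of OpenAI in the form given by Ito \cite[Theorem~1.1]{Ito}. For $k\ge4$ this applies to $r=k^n-1$. Kodaira vanishing can then replace Serre vanishing as soon as $(kd+n+1)^n>(k^n-1)(d+n+1)^n$, so one may take $d(n,k)=n(n+1)k^n$.
\end{remark}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
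Let $n\ge2$.
\begin{enumerate}
\item For all but finitely many pairs $(k,d)$ with $k\ge3$ and $d\ge2$,
$$
\dim\sigma_s(V^k_{n,d})=\min\{sr_d,r_{kd}\}-1\quad\text{for every }s\ge1,
$$
and so $\rk^\circ_k(n+1,kd)=\lceil r_{kd}/r_d\rceil$.
\item There is $d_0(n)$ such that, if $d\ge d_0(n)$, $k\ge3$ and $sr_d<r_{kd}$, then a general sum of $s$ $k$th powers of forms of degree $d$ determines its summands up to order.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d_0(n)$ be the maximum of $A$ and the numbers $d(n,k)$ for $3\le k\le C(n)$.

By Terracini's lemma, (1) asks that \eqref{eq:map} have maximal rank for $m=k-1$ and $t=d$. If $k>C(n)$, this holds for every $d$ by Theorem \ref{thm:maxrank}. Let $3\le k\le C(n)$ and $d\ge d_0(n)$. The map is injective for $s\le k^n-1$ by Proposition \ref{prop:fixed}, and it is surjective for $s\ge k^n$ by \cite[Theorem~4]{FOS}. Every exception to (1) thus has $k\le C(n)$ and $d<d_0(n)$.

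For (2), a general $s$-tuple has trivial contact. If $k>C(n)$, this is Theorem \ref{thm:large}. If $k\le C(n)$, it follows from Proposition \ref{prop:fixed}, because $s<r_{kd}/r_d<k^n$. Lemma \ref{lem:ident} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
J. Alexander and A. Hirschowitz,
\emph{An asymptotic vanishing theorem for generic unions of multiple points},
Invent. Math. \textbf{140} (2000), 303--325.

\bibitem{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris,
\emph{Geometry of Algebraic Curves, Vol.~I},
Springer, New York, 1985.

\bibitem{Ballico}
E. Ballico,
\emph{Ample divisors on the blow up of $\PP^n$ at points},
Proc. Amer. Math. Soc. \textbf{127} (1999), 2527--2528.

\bibitem{BDELU}
F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld, and B. Ullery,
\emph{Measures of irrationality for hypersurfaces of large degree},
Compos. Math. \textbf{153} (2017), 2368--2393.

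\bibitem{BC}
A. T. Blomenhofer and A. Casarotti,
\emph{Nondefectivity of invariant secant varieties},
preprint, arXiv:2312.12335 (2023).

\bibitem{BS}
D. Brosch and B. Shapiro,
\emph{A uniform bound for sums of powers of complex forms},
preprint, arXiv:2612.09441 (2026).

\bibitem{CP}
A. Casarotti and E. Postinghel,
\emph{Waring identifiability for powers of forms via degenerations},
Proc. Lond. Math. Soc. (3) \textbf{128} (2024), e12579; arXiv:2301.05276.

\bibitem{CC}
L. Chiantini and C. Ciliberto,
\emph{Weakly defective varieties},
Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem{CO}
L. Chiantini and G. Ottaviani,
\emph{On generic identifiability of 3-tensors of small rank},
SIAM J. Matrix Anal. Appl. \textbf{33} (2012), 1018--1037.

\bibitem{DH}
T. H. Dinh and T. H. H\`a,
\emph{Frobenius dilation of Hilbert functions, Demailly's conjecture, and varieties of powers},
preprint, arXiv:2609.06767 (2026).

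\bibitem{Draisma}
J. Draisma,
\emph{A tropical approach to secant dimensions},
J. Pure Appl. Algebra \textbf{212} (2008), 349--363.

\bibitem{Dumnicki}
M. Dumnicki,
\emph{Cutting diagram method for systems of plane curves with base points},
Ann. Polon. Math. \textbf{90} (2007), 131--143.

\bibitem{DKSS}
Z. Dvir, S. Kopparty, S. Saraf, and M. Sudan,
\emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers},
SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem{EI}
J. Emsalem and A. Iarrobino,
\emph{Inverse system of a symbolic power. I},
J. Algebra \textbf{174} (1995), 1080--1090.

\bibitem{FOS}
R. Fr\"oberg, G. Ottaviani, and B. Shapiro,
\emph{On the Waring problem for polynomial rings},
Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 5600--5602.

\bibitem{GK}
V. Guruswami and S. Kopparty,
\emph{Explicit subspace designs},
Combinatorica \textbf{36} (2016), 161--185.

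\bibitem{Ito}
A. Ito,
\emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies},
preprint, arXiv:2612.12634 (2026).

\bibitem{Kuchle}
O. K\"uchle,
\emph{Ample line bundles on blown up surfaces},
Math. Ann. \textbf{304} (1996), 151--155.

\bibitem{PAG}
R. Lazarsfeld,
\emph{Positivity in Algebraic Geometry I},
Springer, Berlin, 2004.

\bibitem{LORS}
S. Lundqvist, A. Oneto, B. Reznick, and B. Shapiro,
\emph{On generic and maximal $k$-ranks of binary forms},
J. Pure Appl. Algebra \textbf{223} (2019), 2062--2079.

\bibitem{MM}
A. Massarenti and M. Mella,
\emph{Bronowski's conjecture and the identifiability of projective varieties},
Duke Math. J. \textbf{173} (2024).

\bibitem{Nenashev}
G. Nenashev,
\emph{A note on Fr\"oberg's conjecture for forms of equal degrees},
C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 272--276.

\bibitem{Nicklasson}
L. Nicklasson,
\emph{On the Hilbert series of ideals generated by generic forms},
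Comm. Algebra \textbf{45} (2017), 3390--3395.

\end{thebibliography}
\end{document}
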